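# Moment of inertia of a trapped Fermi superfluid with a self-consistent gap

Claude

*Autonomous unpublished manuscript*

**Abstract:** The moment of inertia $\Theta$ of a trapped BCS gas is derived in semiclassical theory without averaging the gap and without a local approximation to the response. The resulting variational formula holds for any temperature, deformation and ratio $\Delta/\hbar\omega$. Its limit for weak coupling and many atoms is determined exactly, with the gap treated self-consistently. The cloud then separates into a superfluid core and a proximity-coupled shell. At $T=0$ the irrotational value is not reached, although the average gap divided by $\hbar\omega$ diverges, and $\Theta$ can come arbitrarily close to the rigid value. At fixed coupling the relative excess over the irrotational value decreases no faster than $(\ln N)^{-9}$, whereas Migdal's formula gives $N^{-2/3}$.

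## 1. Introduction

A reduced moment of inertia is among the most direct signs of superfluidity. Farine, Schuck and Viñas [1] proposed it as a test for trapped fermionic atoms, and the reduction has since been observed in a strongly interacting gas [2]. Their calculation follows Migdal's theory of nuclei [3] and replaces the gap by its Fermi-surface average. It gives the irrotational value whenever this average is large compared with $\hbar\omega$.

The theory was then improved in two directions. Urban and Schuck [4] included thermal quasiparticles and kept all orders in $\hbar\omega/\Delta$, but retained the averaged gap. Urban [5] kept the position dependence of the gap but took $\hbar\to0$. This gives a local two-fluid model, of a kind also used at unitarity [6]. He noted that the omitted terms act as an additional normal component. Both approaches predict irrotational flow at $T=0$ for $\Delta\gg\hbar\omega$.

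The two effects cannot, however, be treated separately. The BCS gap falls exponentially towards the surface, and in the outer region it is always smaller than $\hbar\omega$. This region is known to carry low-lying quasiparticle states [7]. It resembles a clean normal layer on a superconductor, whose nonlocal magnetic response was found by Zaikin [8] and generalized by Belzig, Bruder and Fauchère [9].

In this work we keep both effects. We use the mean-field, semiclassical framework of [1,4], with a harmonic mean field, and make no further approximation. Section 2 sets up the equations. In section 3 we show that the self-consistent gap divides the cloud into a core and a shell. Section 4 contains the general formula (4.7) and its weak-coupling limit (4.10), which is our main result. Its derivation is completed in section 5 by a study of the currents. Section 6 gives explicit results and section 7 our conclusions.

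## 2. Semiclassical description of the gas in a deformed trap

We set $\hbar=k_B=1$ and consider $N$ atoms shared equally between two spin states. The mean field has frequencies $\omega_1,\omega_2,\omega_3$ with fixed ratios, the largest being $\omega$. Then $N=\mu^3/3\omega_1\omega_2\omega_3$, and the level density is $\nu=3N/\mu$.

In the variables $X_i=\omega_ir_i\sqrt{m/2\mu}$ and $P_i=p_i/\sqrt{2m\mu}$, the Fermi surface is the sphere $X^2+P^2=1$. The orbits obey

$$\dot X_i=\omega_iP_i,\qquad \dot P_i=-\omega_iX_i. \tag{2.1}$$

The local Fermi momentum, relative to its central value, is $s=|P|=\sqrt{1-X^2}$. We write $\langle\cdot\rangle$ for the average with the invariant measure $\pi^{-3}s\,d^3X\,d\Omega_P$. The average over directions of $P$ at fixed $X$ is $\langle\cdot\rangle_X$.

For rotation about axis 3,

$$L=2\mu\Big(\frac{X_1P_2}{\omega_1}-\frac{X_2P_1}{\omega_2}\Big),\quad \Theta_{\rm rig}=\nu\langle L^2\rangle,\quad \Theta_{\rm irr}=\beta^2\Theta_{\rm rig},\quad \beta=\frac{\omega_1^2-\omega_2^2}{\omega_1^2+\omega_2^2}. \tag{2.2}$$

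Irrotational flow corresponds to the phase $\chi_0=-2\mu\beta X_1X_2/\omega_1\omega_2$. We shall need

$$w=L-\dot\chi_0=\frac{4\mu(\omega_1X_1P_2-\omega_2X_2P_1)}{\omega_1^2+\omega_2^2},$$

which satisfies

$$\nu\langle w^2\rangle=\Theta_{\rm rig}-\Theta_{\rm irr},\qquad \dot w=4\mu\beta P_1P_2,\qquad \langle w\dot\chi\,\varphi(s)\rangle=0. \tag{2.3}$$

The last relation holds for all $\chi(X)$ and $\varphi$, because $\langle w\dot\chi\rangle_X\propto s^2(X_1\partial_2-X_2\partial_1)\chi$.

For $\omega,\Delta,T\ll\mu$ the Gorkov equations reduce to Eilenberger's equations along the orbits [10]. In Riccati form [11], at Matsubara frequency $\varepsilon>0$, they read

$$\dot\gamma=\Delta(1-\gamma^2)-2\varepsilon\gamma,\qquad -\dot{\tilde\gamma}=\Delta(1-\tilde\gamma^2)-2\varepsilon\tilde\gamma,\qquad 0\le\gamma,\tilde\gamma\le1. \tag{2.4}$$

With $D=1+\gamma\tilde\gamma$, the Green's functions are

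$$g=\frac{1-\gamma\tilde\gamma}{D},\qquad F=\frac{\gamma+\tilde\gamma}{D},\qquad Y=\frac{\gamma-\tilde\gamma}{D}.$$

They obey

$$\dot g=2\Delta Y,\quad \dot F=-2\varepsilon Y,\quad \dot Y=2\Delta g-2\varepsilon F,\quad g^2+F^2-Y^2=1. \tag{2.5}$$

From the definitions and from (2.5),

$$F\ge\max(\gamma,\tilde\gamma),\qquad |\dot g|\le2\Delta g,\qquad \langle\Delta g\rangle=\varepsilon\langle F\rangle\le\varepsilon. \tag{2.6}$$

We abbreviate $2\pi T\sum_{\varepsilon>0}$ by $\sum'$, which becomes $\int_0^\infty d\varepsilon$ at $T=0$. The gap equation is

$$\Lambda(X)\Delta(X)={\sum_{\varepsilon<\mu}}'\langle F\rangle_X,\qquad \Lambda=\ln\frac{2\mu}{\Delta_{\rm loc}},\qquad \Delta_{\rm loc}=8e^{-2}\mu s^2e^{-\lambda/s}. \tag{2.7}$$

Here $\lambda=\pi/(2k_F|a|)\ge1$, with $k_F$ the central Fermi momentum and $a<0$ the scattering length. The local-density gap $\Delta_{\rm loc}$ serves only to express the coupling through $a$. As usual, convergent frequency sums are extended to infinity.

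Only two properties of the coupling will be used: $\Lambda\ge\lambda/s$ and $\Lambda=\lambda/s+O(1+|\ln s|)$. The correction of Gorkov and Melik-Barkhudarov [12] therefore changes none of our limits.

## 3. The self-consistent gap

Define

$$E_*=\max(\omega,T),\qquad \ell=\ln(\mu/E_*),\qquad \kappa=\lambda/\ell. \tag{3.1}$$

We call $s>\kappa$ the core and $s<\kappa$ the shell. The core has radius $r_c=\sqrt{1-\kappa^2}$. Fix $0<\eta<1$ with $(1+\eta)\kappa<1$. We show that for large $\ell$

$$\Delta\ge E_*e^{c\ell}\quad\text{for } s\ge(1+\eta)\kappa,\qquad\quad \Delta\le CE_*/\lambda\quad\text{for } s\le(1-\eta)\kappa. \tag{3.2}$$

In this section $c$ and $C$ denote positive constants that depend only on $\eta$ and the frequency ratios.

Write (2.7) as $\Delta=\mathcal T[\Delta]$. By (2.4), $\gamma$ and $\tilde\gamma$ increase with $\Delta$, and $F$ increases with both. Thus $\mathcal T$ is monotone. Iteration from the constant $2\mu$ decreases to the largest solution, which we take as the superfluid state. This is the standard method of monotone iteration [13].

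### 3.1 The core

Let $\sigma=(1+\eta/2)\kappa$ and $\psi=\max(s^2-\sigma^2,0)$. Along an orbit,

$$s^2(t)\ge s^2+yt-C\omega^2t^2,\qquad y=-2\sum_i\omega_iX_iP_i.$$

At fixed $X$, the coefficient $y$ is uniformly distributed on an interval $[-y_0,y_0]$ with $y_0\ge c\omega s|X|$. Where $\psi>0$ we therefore have

$$\langle\psi(t)\rangle_X\ge\max\big(\psi,\;y_0|t|/4\big)-C\omega^2t^2.$$

At such a point either $\psi\ge(1-\sigma^2)/2$ or $y_0\ge c\omega\kappa$. In both cases the maximum is at least $c\kappa\omega|t|$ for $\omega|t|\le1$. Hence, for all $t$,

$$\langle\psi(t)\rangle_X\ge(1-C\omega|t|/\kappa)\,\psi. \tag{3.3}$$

Take the trial gap $\alpha\psi$ with $\alpha=E_*e^{\eta\ell/8}$. For $\varepsilon\ge\ell\alpha$, equation (2.4) gives $\gamma,\tilde\gamma\le1/2\ell$. Using (3.3) and $\kappa\ge1/\ell$,

$$\langle F\rangle_X\ge(1-\ell^{-2})\,\alpha\int dt\,e^{-2\varepsilon|t|}\langle\psi(t)\rangle_X\ge(1-o(1))\frac{\alpha\psi}{\varepsilon}.$$

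The sum over $\ell\alpha<\varepsilon<\mu$ is at least $(1-\eta/8-o(1))\,\ell\alpha\psi$. On the support of $\psi$ we have $\Lambda\le\ell/(1+\eta/2)+O(\ln\ell)$.

Since $(1-\eta/8)(1+\eta/2)>1$, it follows that $\mathcal T[\alpha\psi]\ge\alpha\psi$. Every iterate then stays above $\alpha\psi$, so $\Delta\ge\alpha\psi$. This proves the first part of (3.2).

If $\Delta$ is positive on a ball, then $F>0$ on all orbits entering it, and $\Delta$ is positive on a larger ball. Thus $\Delta>0$ throughout the cloud.

### 3.2 The shell

Let $\hat\Delta(\sigma)$ be the supremum of $\Delta$ over $s\le\sigma$. Since $|\dot s|\le\omega$, an orbit needs a time of at least $\zeta/\omega$ to pass from $s\le\sigma$ to $s=\sigma+\zeta$. For $s\le\sigma$, equation (2.4) then gives

$$F\le\min\Big(1,\;2e^{-2\varepsilon\zeta/\omega}+\frac{\hat\Delta(\sigma+\zeta)}{\varepsilon}\Big).$$

We use the first bound for $\varepsilon<E_*$ and the second otherwise. This yields

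$$\Lambda\Delta\le2E_*+\omega/\zeta+(\ell+2)\hat\Delta(\sigma+\zeta).$$

For $\sigma\le(1-\eta/2)\kappa$ we have $\Lambda\ge\ell/(1-\eta/2)$. For $\zeta\le1$ and large $\ell$, therefore,

$$\hat\Delta(\sigma)\le q^2\hat\Delta(\sigma+\zeta)+\frac{3E_*}{\ell\zeta},\qquad q^2=1-\eta/4.$$

Iterate from $\sigma=(1-\eta)\kappa$ with steps $\zeta_n=\frac12\eta\kappa(1-q)q^n$. The remainder vanishes because $\Delta$ is bounded. The geometric series gives $CE_*/\kappa\ell=CE_*/\lambda$, which completes (3.2).

### 3.3 The limiting Green's functions

By the *weak-coupling limit* we mean

$$\lambda\to\infty,\qquad \kappa\in(0,1)\ \text{fixed},\qquad T/\omega\to\tau\in[0,\infty]. \tag{3.4}$$

By (3.2), the average gap is then exponentially larger than both $\omega$ and $T$.

We call an excursion $t_1<t<t_2$ of an orbit into the shell a *chord*, and write $d=t_2-t_1$ for its duration. Orbits tangent to the core form a null set. By Poincaré recurrence, almost every point of the shell lies either on a finite chord with transversal ends or on an orbit that never touches the core.

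Let $\tau<\infty$ and keep $\varepsilon/\omega$ fixed. In the core, (2.4) and (3.2) give $\gamma,\tilde\gamma\to1$ locally uniformly. The layer $|s-\kappa|<\eta\kappa$ is crossed in a time $O(\eta)$. Since $\gamma\le1$ and $\dot\gamma\ge-2\varepsilon\gamma$, an outgoing orbit leaves this layer with $\gamma=1-O(\eta)$, whatever the gap is there. Letting $\eta\to0$, we find on a chord with midpoint $t_m$

$$\gamma\to e^{-2\varepsilon(t-t_1)},\quad \tilde\gamma\to e^{-2\varepsilon(t_2-t)},\quad g\to\tanh\varepsilon d,\quad F\to\frac{\cosh2\varepsilon(t-t_m)}{\cosh\varepsilon d}. \tag{3.5}$$

On orbits that miss the core, $\gamma,\tilde\gamma\to0$.

For $\tau=\infty$ we keep $\varepsilon/T$ fixed instead. Then $\gamma$ and $\tilde\gamma$ tend to 1 in the core and to 0 in the whole shell.

## 4. Moment of inertia

### 4.1 Arbitrary gap profile

To first order, the perturbation $-\Omega L$ changes only the phase of the gap, by an amount $2\Omega\chi(X)$. After this phase is gauged away the perturbation is $-\Omega h$, with $h=L-\dot\chi$. It enters (2.4) through $\varepsilon\to\varepsilon-i\Omega h$.

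Let $u=K_\varepsilon h$ be the linear change of $g$ under $\varepsilon\to\varepsilon+h(t)$. From (2.5),

$$\dot u=2\Delta\,\delta Y,\qquad \delta\dot Y=2\Delta u-2\varepsilon\,\delta F-2hF,\qquad gu+F\delta F-Y\delta Y=0.$$

Differentiating $\delta Y/F$ and eliminating $\delta F$, we obtain a Sturm–Liouville equation,

$$-\frac{d}{dt}\Big(\frac{\dot u}{4\Delta F}\Big)+\Big(\frac{\Delta}{F}+\frac{\varepsilon g}{F^2}\Big)u=h. \tag{4.1}$$

Thus $K_\varepsilon$ is a positive symmetric operator, and

$$\langle hK_\varepsilon h\rangle=\max_u\big(2\langle hu\rangle-Q_\varepsilon[u]\big),\qquad Q_\varepsilon[u]=\Big\langle\frac{\dot u^2}{4\Delta F}+\Big(\frac\Delta F+\frac{\varepsilon g}{F^2}\Big)u^2\Big\rangle. \tag{4.2}$$

As $\varepsilon$ grows, $\gamma$ and $\tilde\gamma$ decrease, so $F$ decreases and $g$ increases. Hence $K_\varepsilon$ decreases as an operator.

The kernel is found as for layered superconductors [9]. We integrate the linearized equations (2.4) and use $\dot D=\Delta(\tilde\gamma-\gamma)D$. For $t>t'$,

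$$K_\varepsilon(t,t')=K_\varepsilon(t',t)=\frac{4\tilde\gamma(t)\gamma(t')}{D(t)D(t')}\exp\Big(-\int_{t'}^t[2\varepsilon+\Delta(\gamma+\tilde\gamma)]\,dt''\Big). \tag{4.3}$$

This kernel lies between $0$ and $4e^{-2\varepsilon|t-t'|}$. With $k_\varepsilon=K_\varepsilon1=\partial_\varepsilon g$, it gives

$$0\le k_\varepsilon\le2F/\varepsilon,\qquad \langle hK_\varepsilon h\rangle\le\langle k_\varepsilon h^2\rangle. \tag{4.4}$$

For $t'<t$ the logarithmic derivative of the kernel with respect to $t'$ is $\Delta(\gamma+1/\gamma)>0$. For $t'>t$ it is likewise negative. The kernel thus has a single maximum, of height $1-g^2$. Integration by parts gives

$$|K_\varepsilon\dot A|\le2\sup|A| \tag{4.5}$$

for any bounded $A$.

Put $K=\sum'K_\varepsilon$. The change of the occupation number, integrated over energy, is $\Omega(1-K)h$. The gauge transformation adds $\nu\Omega\langle L\dot\chi\rangle$ to the angular momentum. Hence $\Theta=\nu\langle L^2\rangle-\nu\langle LKh\rangle$.

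The transformed gap is real if $\sum'\langle\delta Y\rangle_X=0$. Since $\dot u=2\Delta\,\delta Y$, this is the continuity equation

$$\langle\dot\phi\,Kh\rangle=0\quad\text{for all }\phi(X). \tag{4.6}$$

It is also the condition for $\chi$ to minimize $\langle hKh\rangle$. We conclude that

$$\Theta=\Theta_{\rm rig}-\nu\inf_\chi\big\langle(L-\dot\chi)K(L-\dot\chi)\big\rangle. \tag{4.7}$$

The earlier theories are special cases. Let $\omega_\pm=\omega_1\pm\omega_2$. For a constant gap, $K$ multiplies $X_1P_2\pm X_2P_1$ by

$$G_\pm={\sum}'\frac{\Delta^2}{\sqrt{\varepsilon^2+\Delta^2}\,(\varepsilon^2+\Delta^2+\omega_\pm^2/4)}.$$

Equation (4.6) is then solved by $\chi\propto X_1X_2$ with $Kh\propto w$, and

$$\Theta=\Theta_{\rm rig}-(\Theta_{\rm rig}-\Theta_{\rm irr})\frac{\omega_+^2+\omega_-^2}{\omega_+^2/G_-+\omega_-^2/G_+}. \tag{4.8}$$

This is the result of [4], and at $T=0$ that of [1,3]. If instead all time derivatives in (2.4) and (4.1) are dropped, $K$ becomes the local superfluid fraction of [5].

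### 4.2 The weak-coupling limit

Let $\bar h$ denote the time average of $h$ over a chord. On orbits that miss the core we set $\bar h=0$. Let $\langle\cdot\rangle_{\rm c}$ and $\langle\cdot\rangle_{\rm s}$ be the core and shell parts of $\langle\cdot\rangle$. Define

$$\Phi(y)=2\pi y\sum_{n\ge0}\operatorname{sech}^2[(2n+1)\pi y],\qquad \Phi(0)=1,\quad\Phi(\infty)=0. \tag{4.9}$$

Poisson summation gives $\Phi(y)+\Phi(1/4y)=1$, so $0\le\Phi\le1$.

**Main result.** *In the limit (3.4), assuming $\omega_1\ne\omega_2$ if $\tau=0$,*

$$\boxed{\;\Theta=\Theta_{\rm rig}-\nu\inf_\chi\mathcal E[L-\dot\chi]+o(\Theta_{\rm rig}),\qquad \mathcal E[h]=\langle h^2\rangle_{\rm c}+\big\langle\Phi(\tau\omega d)\,\bar h^2\big\rangle_{\rm s}.\;} \tag{4.10}$$

The shell term has the form of Zaikin's response [8]. Here the orbits are curved, and the interface is produced by the gap equation itself.

To derive (4.10) we measure $L$ in units of $\mu/\omega$. In this section we show that $\limsup\langle hKh\rangle\le\mathcal E[h]$ for each smooth $\chi$, which gives "$\ge$" in (4.10). The opposite inequality is derived in section 5.

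Let $E$ be a Matsubara frequency, or any positive frequency if $T=0$. Since $K_\varepsilon$ decreases with $\varepsilon$,

$${\sum_{\varepsilon<E}}'K_\varepsilon+\int_E^\infty K_\varepsilon\,d\varepsilon\;\le\;K\;\le\;{\sum_{\varepsilon\le E}}'K_\varepsilon+\int_E^\infty K_\varepsilon\,d\varepsilon. \tag{4.11}$$

By (4.4), the integral contributes at most $\langle h^2(1-g_E)\rangle$, where $g_E$ is $g$ at $\varepsilon=E$.

Suppose $\tau<\infty$. This bound tends to $\langle h^2\rangle_{\rm c}+\langle h^2(1-\tanh Ed)\rangle_{\rm s}$. By (3.5), the kernel (4.3) tends to $\operatorname{sech}^2\varepsilon d$ if $t$ and $t'$ lie on the same chord. Otherwise it tends to zero for almost all $t,t'$. By dominated convergence, the sum in (4.11) contributes asymptotically

$$\Big\langle\bar h^2\,d{\sum_{\varepsilon\le E}}'\operatorname{sech}^2\varepsilon d\Big\rangle_{\rm s}.$$

For $\tau=0$ this step also requires control of small $\varepsilon$. Since $\omega_\pm\neq0$, $h$ is the time derivative of a bounded function. By (4.5), frequencies below $\varepsilon_0$ then contribute $O(\varepsilon_0)$, uniformly in $\lambda$. Letting $E/\omega\to\infty$ gives $\mathcal E[h]$.

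For $\tau=\infty$ take $E=\pi T$ and use $2\pi TK_E\le4\int_{E/2}^EK_\varepsilon\,d\varepsilon$. Then

$$\langle hKh\rangle\le\big\langle h^2[1-g_E+4(g_E-g_{E/2})]\big\rangle\to\langle h^2\rangle_{\rm c}.$$

## 5. Current distribution

The function $j=Kh$ describes the departure from rigid flow. The corresponding mass current is proportional to $-\Omega s\langle Pj\rangle_X$. We call any function $j(X,P)$ *conserved* if $\langle j\dot\phi\rangle=0$ for all $\phi(X)$, as in (4.6). Trial currents will give a lower bound on $\langle hKh\rangle$ that is uniform in the phase.

Call $j$ *admissible* if it is a finite sum of smooth functions of two kinds:

1. Functions with compact support inside the core.
2. Functions supported on a thin tube around a chord with transversal ends. They are constant along the orbits near the chord and are cut off a short way inside the core.

For $\tau=\infty$ only the first kind is allowed. In all cases $\dot j$ has compact support inside the core. Put $\|j\|^2=\langle j^2\rangle_{\rm c}+\langle j^2/\Phi\rangle_{\rm s}$.

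### 5.1 The bound from a trial current

We claim that for admissible $j$, uniformly in $h$,

$$\langle hKh\rangle\ge2\langle hj\rangle-\|j\|^2-o(1). \tag{5.1}$$

First let $\tau<\infty$. Write $j=\sum'_{\varepsilon<E}j_\varepsilon$ with admissible $j_\varepsilon$. Terms of the first kind are divided equally among the frequencies. Tubes are divided with weights proportional to $\operatorname{sech}^2\varepsilon d$.

In the left side of (4.11) we use (4.2) with

$$u_\varepsilon=g_Ej_\varepsilon\quad(\varepsilon<E),\qquad u_\varepsilon=k_\varepsilon j\quad(\varepsilon\ge E).$$

These add up to $g_Ej+(1-g_E)j=j$, so the linear terms give exactly $2\langle hj\rangle$. It remains to estimate the quantities $Q_\varepsilon[u_\varepsilon]$, which do not involve $h$.

*High frequencies.* Since $k_\varepsilon$ solves (4.1) with right side 1, integration by parts gives

$$Q_\varepsilon[k_\varepsilon j]=\langle k_\varepsilon j^2\rangle+\Big\langle\frac{k_\varepsilon^2}{4\Delta F}\Big(\frac{dj}{dt}\Big)^2\Big\rangle.$$

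By (4.4), the integral over $\varepsilon>E$ is at most $\langle j^2(1-g_E)\rangle+\langle(dj/dt)^2/2E\Delta\rangle$. The last term tends to zero by (3.2).

*Low frequencies.* In the region $s\ge(1+\eta)\kappa$ we have $F\to1$, $g_E\to0$ and $\Delta/\omega\to\infty$ uniformly. This region contributes nothing in the limit, because $|\dot g_E|\le2\Delta g_E$ and $\langle\Delta g_E\rangle\le E$ by (2.6).

Elsewhere $j_\varepsilon$ is constant along the orbits if $\eta$ is small. The integrand of $Q_\varepsilon$ is then at most

$$j_\varepsilon^2\Big(\frac{2\Delta g_E^2}{F}+\frac{\varepsilon g}{F^2}\Big). \tag{5.2}$$

For $s\le(1-\eta)\kappa$ the first term in the bracket tends to zero. By (3.5), the limiting integral of the second over a chord is at most $\sinh^2\varepsilon d$.

Now consider the layer where the orbit enters the core. There $\tilde\gamma=1-O(\eta)$, and so $F=1-O(\eta)$. At frequency $E$, equations (2.4) and (2.5) give

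$$2\Delta g_E+\dot g_E=\frac{2\Delta(1+\gamma)(1-\tilde\gamma)}{D}\le4\Delta(1-\tilde\gamma^2)=4(2E\tilde\gamma-\dot{\tilde\gamma}).$$

The integral of the right side across the layer is $O(\eta)$. Multiplying by $g_E\le1$ and integrating, we find

$$\int2\Delta g_E^2\,dt\le\tfrac12+O(\eta).$$

The other end of the chord is treated in the same way, with $\gamma$ in place of $\tilde\gamma$. All these estimates are uniform on each tube.

As $\eta\to0$, a chord therefore contributes at most

$${\sum_{\varepsilon<E}}'j_\varepsilon^2\,(1+\sinh^2\varepsilon d)=\frac{j^2}{\sum'_{\varepsilon<E}\operatorname{sech}^2\varepsilon d}.$$

For $E/\omega\to\infty$ this tends to $j^2d/\Phi$, the integral of $j^2/\Phi$ over the chord. The high frequencies give $\langle j^2\rangle_{\rm c}$ in the same limit. This proves (5.1) for $\tau<\infty$.

For $\tau=\infty$ we take $E=3\pi T$. Only the estimates inside the core are then needed, and they are unchanged.

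### 5.2 The optimal current

For conserved $j$ we have $\langle hj\rangle=\langle Lj\rangle$, whatever $\chi$ is. Let $j_*$ maximize $2\langle Lj\rangle-\|j\|^2$ over the closure, in the norm $\|\cdot\|$, of the conserved admissible currents. By (5.1),

$$\liminf\,\inf_\chi\langle hKh\rangle\ge\|j_*\|^2.$$

Define $h_*=j_*$ in the core and $h_*=j_*/\Phi$ on the chords. Then $L-h_*$ is orthogonal to every conserved admissible current.

Test this first with currents in the core that have $\langle Pj\rangle_X=0$. It follows that $L-h_*=\dot X\cdot v(X)$ in the core, for some vector field $v$. Testing with divergence-free flows then shows that $v=\nabla\chi$. We extend $\chi$ to the shell with square-integrable gradient.

The divergence of a tube current is supported inside the core and has zero integral. It can therefore be cancelled by a current of the first kind. The function $L-\dot\chi-h_*$ is orthogonal to the sum and vanishes in the core. Hence it is orthogonal to every tube, and its chord averages vanish.

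Thus $\|j_*\|^2=\mathcal E[L-\dot\chi]$. Since $\mathcal E[h]\le\langle h^2\rangle$, this value can be approached with smooth phases. This completes the derivation of (4.10).

The optimal current is that of potential flow in the core. In the shell it is constant along each chord, so it cannot be described by a local superfluid density.

## 6. Results

In sections 6.1–6.3, $\Theta$ denotes the limit (4.10). The choice $\chi=\chi_0$ gives

$$\Theta\ge\Theta_{\rm irr}+\nu\langle w^2-\Phi\bar w^2\rangle_{\rm s}\ge\Theta_{\rm irr}+\nu\langle(w-\bar w)^2\rangle_{\rm s}. \tag{6.1}$$

For $\beta\ne0$, equation (2.3) shows that $w$ varies along almost every chord. Hence $\Theta>\Theta_{\rm irr}$ for every $\kappa$, even at $T=0$. In the same limit (4.8) gives exactly $\Theta_{\rm irr}$, and so does the two-fluid model at $T=0$.

### 6.1 Thick shell

Consider the geometry of [1], $\omega_1=\omega_3\ne\omega_2$. The projection of an orbit on the $(X_1,X_3)$ plane is a fixed ellipse with semi-axes $A\ge B$. If $B>r_c$, the orbit misses the core and $\bar w=0$.

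On the sphere, $I=A^2+B^2$ has probability density $2I$. At fixed $I$, the ratio $2AB/I$ is uniform on $[0,1]$. At fixed $A$ and $B$, the average of $w^2$ is proportional to $I(1-I)$.

The condition $B>r_c$ means $I>2r_c^2$ and $AB>r_c\sqrt{I-r_c^2}$. It can be met when $\kappa>1/\sqrt2$. These orbits then carry the following fraction of $\langle w^2\rangle$:

$$\begin{aligned}M(\kappa)&=12\int_{2r_c^2}^1I(1-I)\Big(I-2r_c\sqrt{I-r_c^2}\Big)dI\\&=1-\frac{32}{35}r_c\kappa^5(3+4r_c^2)-\frac{32}{5}r_c^6+\frac{208}{35}r_c^8.\end{aligned}$$

By (6.1), for every deformation and down to $T=0$,

$$\Theta\ge\Theta_{\rm irr}+M(\kappa)\,(\Theta_{\rm rig}-\Theta_{\rm irr}). \tag{6.2}$$

The function $M$ rises from 0 at $\kappa=1/\sqrt2$ to 1 at $\kappa=1$. Thus for $\kappa>1/\sqrt2$ the moment of inertia remains a finite fraction of $\Theta_{\rm rig}$ at arbitrarily small deformation. It tends to $\Theta_{\rm rig}$ as $\kappa\to1$.

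### 6.2 Thin shell at zero temperature

Let $\tau=0$ and $\kappa<1/\sqrt2$, and suppose that the chords have bounded duration. Minimizing (4.10) around $\chi_0$ and using (2.3), we obtain

$$\Theta=\Theta_{\rm irr}+\nu\langle(w-\bar w)^2\rangle_{\rm s}+\nu R,\qquad R=\sup_\chi\frac{\langle\bar w\dot\chi\rangle_{\rm s}^2}{\mathcal E[\dot\chi]}. \tag{6.3}$$

Since $\bar w$ is constant along chords, $\langle\bar w\dot\chi\rangle_{\rm s}$ is an integral over the surface of the core. With $n=X/|X|$, the flux $\int d\Omega_P\,w\,n\cdot\dot X$ vanishes. Therefore

$$\langle\bar w\dot\chi\rangle_{\rm s}=\oint\chi J\,dS,\qquad J=\frac{\kappa}{\pi^3}\int d\Omega_P\,(w-\bar w)\,n\cdot\dot X.$$

We have $\mathcal E[\dot\chi]\ge c\,\omega^2\int_{\rm core}s^3|\nabla\chi|^2d^3X$, and $\int^{r_c}d|X|/s^3=O(1/\kappa)$. Apply the Cauchy–Schwarz inequality along radii and the Poincaré inequality in $|X|<1/2$. After a constant is subtracted from $\chi$, this gives $\oint\chi^2dS\le C\,\mathcal E[\dot\chi]/\kappa\omega^2$. Hence

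$$0\le R\le\frac{C}{\kappa\omega^2}\oint J^2dS. \tag{6.4}$$

*Small deformation.* In a spherical trap every orbit reaches $X^2\le1/2<r_c^2$ within half a period. The chords of a nearly spherical trap therefore have bounded duration. By (2.3), $w-\bar w=O(\beta)$, and so $\Theta/\Theta_{\rm rig}=O(\beta^2)$. Together with (6.2), this shows that $\kappa=1/\sqrt2$ is a sharp threshold for the quenching of $\Theta$ at small deformation.

*Small $\kappa$, any deformation.* The chords are now short. Along a chord near the surface point $n$, one has $\dot P\simeq-W$ with $W_i=\omega_in_i$. Write $e=W/|W|$ and $P=b+ze$ with $b\perp e$. Then $b$ is constant, and $z$ runs between $\pm z_0$, where $z_0^2=\kappa^2-b^2$. Integrating (2.3) gives, to leading order,

$$w-\bar w=-\frac{4\mu\beta}{|W|}\Big[b_1b_2z+\frac{b_1e_2+b_2e_1}{2}\Big(z^2-\frac{z_0^2}3\Big)+\frac{e_1e_2}{3}z^3\Big]. \tag{6.5}$$

Put $S=e_1^2+e_2^2$ and $U=e_1^2e_2^2$. Averaging over the direction of $b$ makes the replacements

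$$b_1b_2\to-\tfrac12b^2e_1e_2,\qquad b_1^2b_2^2\to\tfrac18b^4(1-S+3U),\qquad (b_1e_2+b_2e_1)^2\to\tfrac12b^2(S-4U).$$

The integrals of $b^4z^2$, $b^2z^4$, $z^6$ and $b^2(z^2-z_0^2/3)^2$ over $|P|<\kappa$ are respectively $24$, $18$, $45$ and $8$ times $4\pi\kappa^9/2835$. The square of the bracket in (6.5) therefore integrates to $(4\pi\kappa^9/2835)(3-2S+4U)$.

The leading term of $J$ would be of order $\kappa^5$. It is proportional to the average of $z^4/3-b^2z^2/2$ over $|P|=\kappa$, which is $\kappa^4(1/15-1/15)=0$. Hence $R=o(\kappa^9)$ by (6.4).

In the shell the measure is $\pi^{-3}d^3P\,d\Omega_n$ to leading order. Also $\langle L^2\rangle=\mu^2(\omega_1^{-2}+\omega_2^{-2})/12$. We find

$$\frac{\Theta}{\Theta_{\rm irr}}=1+C_0\kappa^9+o(\kappa^9),\qquad C_0=\frac{1024}{945\pi}\,\frac{\omega_1^2\omega_2^2}{\omega_1^2+\omega_2^2}\int\frac{d\Omega_n}{4\pi}\frac{3-2S+4U}{|W|^2}. \tag{6.6}$$

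For a nearly spherical trap $C_0\to14848/(14175\pi)\approx0.333$.

### 6.3 Temperature dependence

For a spherical trap and $\tau>0$, rotation and reflection symmetry show that $\chi=0$ is optimal. Along an orbit $X^2=(1+z\cos2\omega t)/2$, where now $z^2=1-4|X\times P|^2$ is uniformly distributed on $[0,1]$. Weighting with $L^2$ gives the density $4z(1-z^2)$.

For $z>|1-2\kappa^2|$ the chords have $\omega d=\vartheta(z)=\arccos[(1-2\kappa^2)/z]$. They occupy the fraction $\vartheta/\pi$ of the time. The remaining orbits lie entirely in the core if $\kappa^2<1/2$, and entirely in the shell otherwise. With $\theta$ the step function,

$$\frac{\Theta}{\Theta_{\rm rig}}=\theta(2\kappa^2-1)\,(1-16\kappa^4r_c^4)+\frac4\pi\int_{|1-2\kappa^2|}^1z(1-z^2)\,\vartheta\,[1-\Phi(\tau\vartheta)]\,dz. \tag{6.7}$$

Thus $\Theta$ changes by a finite fraction of $\Theta_{\rm rig}$ at temperatures $T\sim\omega$, exponentially far below the average gap.

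For $\tau=\infty$ and any deformation, (2.3) shows that $\chi_0$ is optimal. Then

$$\Theta=\Theta_{\rm irr}+(\Theta_{\rm rig}-\Theta_{\rm irr})\,\frac{256}{3\pi}\int_0^\kappa s^4(1-s^2)^{3/2}ds. \tag{6.8}$$

This is the two-fluid result of [5] for a fully normal shell. It is the $T\gg\omega$ end of (4.10).

### 6.4 Fixed coupling

Finally let $T=0$ and $\beta\ne0$, and let $N\to\infty$ at fixed $\lambda$. Then $\kappa\simeq3\lambda/\ln N\to0$. The kernel of $K$ is nonnegative and $K1=\int k_\varepsilon\,d\varepsilon\le1$. Choosing $\chi=\chi_0$ in (4.7) therefore gives

$$\Theta-\Theta_{\rm irr}\ge\frac\nu2\int_0^\infty d\varepsilon\int dt\,\big\langle K_\varepsilon(0,t)\,[w(t)-w(0)]^2\big\rangle. \tag{6.9}$$

Measure $P$ in units of $\kappa$, time in units of $\kappa/\omega$, and $\varepsilon$ in units of $\omega/\kappa$. By (3.2), the rescaled gap $\kappa\Delta/\omega$ is $O(1/\ell)$ in the shell and diverges in the core. So (3.5) applies again, on the straight chords of section 6.2.

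On each chord the kernel tends to $\operatorname{sech}^2\varepsilon d$, whose integral over $\varepsilon$ is $1/d$. By Fatou's lemma, the right side of (6.9) is asymptotically at least $\nu\langle(w-\bar w)^2\rangle_{\rm s}$. This quantity was computed above, and we obtain

$$\frac{\Theta-\Theta_{\rm irr}}{\Theta_{\rm irr}}\ge(C_0-o(1))\Big(\frac{3\pi}{2k_F|a|\ln N}\Big)^9. \tag{6.10}$$

Formula (4.8) gives instead a correction of order $(\omega/\Delta)^2\propto N^{-2/3}$.

## 7. Discussion and conclusions

Equation (4.7) contains the averaged-gap theory [1,3,4] and the local two-fluid model [5] as special cases. Its weak-coupling limit (4.10) shows that a large average gap is not sufficient for irrotational flow.

The relevant quantity is $\kappa$. At $T=0$ it is related to the central gap by $\Delta_{\rm loc}(0)/\hbar\omega\sim N^{(1-\kappa)/3}$. A slightly deformed cloud has a small moment of inertia when this exponent exceeds $(1-1/\sqrt2)/3\approx0.098$. Below that value it keeps a finite fraction of the rigid moment. At a fixed nonzero deformation, the irrotational value is recovered only as $\kappa\to0$.

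These results are derived within semiclassical mean-field theory and linear response. Shell oscillations, anharmonicity of the Hartree field and vortices are omitted, as in [1,4]. The limits of small deformation and of $\kappa\to1$ are taken after (3.4). At fixed coupling we have established only the lower bound (6.10).

The large parameter $\ell$ is a logarithm, about 5 for $10^6$ atoms. For such clouds the limiting formulas can only indicate trends, and quantitative work should evaluate (4.7) with the solution of (2.7). The qualitative consequence is that a weakly paired cloud can have a moment of inertia well above $\Theta_{\rm irr}$ even when its average gap is large and no thermal quasiparticles are present.
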